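# The exact Sobolev range of well-posedness for the viscous resistive Hall-MHD system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $s\ge0$ and $r>0$. For arbitrary positive viscosity and resistivity, we prove that the incompressible Hall-MHD system on $\mathbb R^3$ is locally well-posed in $H^s\times H^r$ if and only if $r\ge 3/2$ and $|s-r|\le1$. Outside this range, for generic data, no Leray–Hopf solution stays bounded in $H^s\times H^r$ on any initial time interval. We also treat the critical spaces $(u,B,\operatorname{curl}B)\in\dot B^{3/p-1}_{p,q}$ with $q>1$. The system is well-posed for $p=2$ (for small data if $q=\infty$) and ill-posed for every $p\neq2$. It is also ill-posed in $L^3$ and in $BMO^{-1}$.

## 1. Introduction

We consider on $\mathbb R^3$ the system

$$
\begin{aligned}
\partial_tu-\mu\Delta u&=\mathbb P\operatorname{div}(B\otimes B-u\otimes u),\\
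\partial_tB-\nu\Delta B&=\operatorname{curl}\big((u-\operatorname{curl}B)\times B\big),\qquad \operatorname{div}u=\operatorname{div}B=0,
\end{aligned}\tag{1}
$$

in the sense of distributions. Here $\mu,\nu>0$ are arbitrary and $\mathbb P$ is the Leray projector. A general Hall coefficient $\kappa>0$ is reduced to $1$ by $(u,B)\mapsto\kappa(u,B)(\kappa^2t,\kappa x)$. We write

$$V=(u,B),\qquad v=u-\operatorname{curl}B,\qquad U=(u,B,v).$$

The space of real divergence-free pairs in $H^s\times H^r$ is denoted by $\mathcal H^{s,r}$, and $\|\cdot\|$ is the $L^2$ norm. A *Leray–Hopf solution* on $[0,T]$ is a solution $V\in C_w([0,T];L^2)\cap L^2(0,T;H^1)$ such that

$$\|V(t)\|^2+2\int_0^t\big(\mu\|\nabla u\|^2+\nu\|\nabla B\|^2\big)\le\|V_0\|^2\qquad(0\le t\le T).$$

### Previous results

Chae, Degond and Liu [3] constructed global Leray–Hopf solutions and local smooth solutions. Dai [7, 8] proved local well-posedness in $\mathcal H^{s,s}$ for $s>3/2$, and in $\mathcal H^{s,s+1-\epsilon}$ for $s>1/2$ and small $\epsilon>0$. Zhang [16] reached $r=3/2$. He proved existence and uniqueness in $\mathcal H^{s,3/2}$ for $1/2<s<5/2$, and for $s=1/2$ when $\mu=\nu$.

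Danchin and Tan [9] proved global well-posedness for $U_0$ small in $\dot B^{3/p-1}_{p,1}$, $1\le p<\infty$. For $\mu=\nu$ they also treated large data in $\dot B^{1/2}_{2,1}$ and small data in $\dot B^{1/2}_{2,q}$; see also [10]. They left open the case $q>1$ unless $p=2$ and $\mu=\nu$ [9, Remark 2]. Tan [15] treated small data in critical Sobolev spaces for general coefficients. Other small-data theories, with bounded $B_0$, are in [12, 14]; see [11] for Besov–Morrey spaces.

In the negative direction, Zhu [17] proved norm inflation for (1) in $\mathcal H^{r-1,r}$ for $1<r<3/2$, driven by a supercritical velocity.

### Results

Let $\Delta_j$, $j\in\mathbb Z$, be homogeneous Littlewood–Paley blocks whose symbols are radial, nonnegative and supported in $2^{j-1}\le|\xi|\le2^{j+1}$. Put $X=\dot B^{1/2}_{2,\infty}$, realized as a subspace of $L^2+L^6$. For $0<T\le\infty$ set

$$\theta_j=\min(1,2^{j/2}T^{1/4}),\qquad [f]_T=\sup_j\theta_j2^{j/2}\|\Delta_jf\|.$$

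Thus $[f]_\infty=\|f\|_X$. For $T=\infty$, the interval $[0,T]$ means $[0,\infty)$.

**Theorem 1.** Let $s\ge0$ and $r>0$.

**(a)** Suppose that $r\ge3/2$ and $|s-r|\le1$. For every $V_0\in\mathcal H^{s,r}$ there is $T>0$ such that all data in a neighbourhood of $V_0$ have solutions in

$$C([0,T];\mathcal H^{s,r})\cap L^2(0,T;\mathcal H^{s+1,r+1}),$$

depending continuously on the data. Each of these is a Leray–Hopf solution and is unique in $C([0,T];\mathcal H^{1/2,3/2})$. The maximal lifespan in $\mathcal H^{s,r}$ equals that in $\mathcal H^{1/2,3/2}$. It is infinite if $\|U_0\|_X\le\varepsilon$, where $\varepsilon=\varepsilon(\mu,\nu)>0$.

**(b)** Suppose that $r<3/2$ or $|s-r|>1$. For all data in a dense $G_\delta$ subset of $\mathcal H^{s,r}$, every Leray–Hopf solution on any interval $[0,T]$ satisfies $\sup_{t\le T}\|V(t)\|_{\mathcal H^{s,r}}=\infty$.

**Theorem 2.** There are $\varepsilon,C>0$, depending only on $\mu,\nu$, with the following property. Let $V_0$ be divergence-free, with $U_0\in X$ and $[U_0]_T\le\varepsilon$ for some $T\in(0,\infty]$. Then (1) has exactly one solution with $U\in L^\infty(0,T;X)$ and $\sup_t[U(t)]_T\le C\varepsilon$. It satisfies

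$$\sup_t\|U(t)\|_{\dot B^{1/2}_{2,q}}\le C\|U_0\|_{\dot B^{1/2}_{2,q}}\qquad(1\le q\le\infty).$$

If $U_0\in\dot B^{1/2}_{2,q}$ with $q<\infty$, then $[U_0]_T<\varepsilon$ for small $T$, whatever the size of $U_0$. In this case $U\in C([0,T];\dot B^{1/2}_{2,q})$. The solution is unique in this class and depends continuously on the data.

**Theorem 3.** Let $E=\dot B^{3/p-1}_{p,q}$ with $1\le p\le\infty$, $p\ne2$ and $1<q\le\infty$, or let $E=L^3$ or $E=BMO^{-1}$. Let $Y_E$ be the closure of the divergence-free Schwartz pairs for the norm $\|V\|+\|U\|_E$. For all data in a dense $G_\delta$ subset of $Y_E$, every Leray–Hopf solution on any interval $[0,T]$ satisfies

$$\sup_{t\le T}\|\operatorname{curl}B(t)\|_E=\infty .$$

More precisely, $B$ is unbounded in $\dot B^{3/p}_{p,\infty}$ if $p<2$, and in $\dot B^0_{\infty,\infty}$ in all other cases.

For $r=3/2$, Theorem 1 adds both endpoints $s=1/2$ and $s=5/2$ to Zhang's theorem, for all $\mu,\nu$, and shows that the range cannot be enlarged. It also gives unconditional uniqueness, continuous dependence, and global existence under a weaker smallness condition. Part (b) extends the segment in [17] to the whole complementary region, including arbitrarily smooth velocities.

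Theorems 2 and 3 settle the case $q>1$ left open in [9]. Together with [9], they show that for $p<\infty$ small data in $\dot B^{3/p-1}_{p,q}$ give solutions bounded in that space exactly when $p=2$ or $q=1$. The small-data bounds of Kato and Koch–Tataru for Navier–Stokes also fail for $(u,B,\operatorname{curl}B)$. We do not address large data for $q=1$, $p\ne2$.

### Sources of the ideas

The unknown $v$ and its cancellation come from [9]. We also use a potential of the magneto-vorticity $B+\operatorname{curl}u$; compare [1, 10]. Uniqueness follows the approach of [13] for Navier–Stokes, and continuity is proved in the manner of Tao's frequency envelopes. The ill-posedness proofs use the Burgers reduction of axisymmetric Hall dynamics [5], a rescaling argument in the spirit of [6], and dispersive focusing as in [2].

## 2. Frequency-localized estimates

In this section constants depend only on $\mu,\nu$. For $f,g\in X$ define

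$$L_j(f)=\sum_k2^{\frac32\min(j,k)}\|\Delta_kf\|,\qquad K_j(f)=\sum_{k\ge j-3}\|\Delta_kf\|,$$

$$Q_j(f,g)=L_j(f)K_j(g)+K_j(f)L_j(g).$$

Since $\theta_j/\theta_k\le\max(1,2^{(j-k)/2})$, summing geometric series gives

$$\theta_jL_j(f)\lesssim2^j[f]_T,\qquad K_j(f)\lesssim2^{-3j/2}L_j(f).\tag{2}$$

For fixed $j$, write $f^\flat=\sum_{k\le j-4}\Delta_kf$ and $f^\sharp=f-f^\flat$.

**Lemma 4.** If $f,g\in X$, then $\|\Delta_j(fg)\|\lesssim Q_j(f,g)$. If $B,\nabla B,w,\nabla w\in X$, then

$$\|\Delta_j(\operatorname{curl}w\times B)-\operatorname{curl}\Delta_jw\times B^\flat\|\lesssim Q_j(\nabla B,w).\tag{3}$$

The function on the left of (3) has spectrum in $|\xi|\le2^{j+2}$.

*Proof.* Let $h\in L^2$. In $\Delta_j(h\,\Delta_kf)$, apply Bernstein's inequality to $\Delta_kf$ if $k\le j$, and to $\Delta_j$ if $k>j$. Summing in $k$ gives

$$\|\Delta_j(fh)\|\lesssim L_j(f)\|h\|.\tag{4}$$

Since $\Delta_j(f^\flat g^\flat)=0$, we have $\Delta_j(fg)=\Delta_j(fg^\sharp)+\Delta_j(g^\flat f^\sharp)$. The first claim follows.

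For (3), argue componentwise and put $\tilde w=\sum_{|k-j|\le2}\Delta_kw$. The Fourier supports give

$$\Delta_j(B\partial w)-B^\flat\Delta_j\partial w=[\Delta_j,B^\flat]\partial\tilde w+\partial\Delta_j(B^\sharp w)-\Delta_j(w\,\partial B^\sharp).$$

By the mean value theorem in the convolution formula for $\Delta_j$, the first term has norm

$$\lesssim2^{-j}\|\nabla B^\flat\|_\infty\|\partial\tilde w\|\lesssim L_j(\nabla B)K_j(w).$$

By (4), the other two have norm $\lesssim L_j(w)(2^j\|B^\sharp\|+\|\nabla B^\sharp\|)\lesssim L_j(w)K_j(\nabla B)$. ∎

Let $I=[0,T']$ be a bounded interval with $T'\le T$.

**Lemma 5.** Let $f:I\to L^2$ be Lipschitz, with spectrum in $2^{j-1}\le|\xi|\le2^{j+1}$. Suppose that

$$\partial_tf-d\Delta f+\operatorname{curl}(\operatorname{curl}f\times b)=F,$$

where $d\in\{\mu,\nu\}$ and $b$ is bounded. Then, for $m\in\{2,\infty\}$ and with a constant independent of $b$,

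$$4^{j/m}\|f\|_{L^m(I;L^2)}\lesssim\|f(0)\|+\theta_j4^{-j}\,4^{j/m}\|F\|_{L^m(I;L^2)}.$$

*Proof.* The term containing $b$ is orthogonal to $f$. The energy estimate therefore gives

$$\|f(t)\|\le e^{-c4^jt}\|f(0)\|+\int_0^te^{-c4^j(t-t')}\|F(t')\|\,dt'.$$

The kernel has $L^1(I)$ norm $\lesssim\min(4^{-j},T)\le\theta_j4^{-j}$. Apply Young's inequality. ∎

Define the sequences

$$D_j(f)=\|\Delta_jf\|,\qquad Z_j(f)=\|\Delta_jf\|_{L^\infty(I;L^2)}+2^j\|\Delta_jf\|_{L^2(I;L^2)},$$

and the operator $(\mathcal Kz)_j=\sum_{k\ge j-3}z_k$. Because $\operatorname{div}B=0$ and $\operatorname{curl}B=u-v$,

$$2^j\|\Delta_jB\|\lesssim\|\Delta_j\nabla B\|\lesssim\|\Delta_jU\|.\tag{5}$$

**Proposition 6.** There is $C_0\ge1$ such that every solution $V\in C^1(I;H^\infty)$ with $\eta:=\sup_I[U(t)]_T\le1$ satisfies, for all $j\in\mathbb Z$,

$$Z_j(U)\le C_0D_j(U_0)+C_0\eta\,(\mathcal KZ(U))_j,\tag{6}$$

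$$Z_j(u)\le C_0\big[D_j(u_0)+\min(1,4^{-j})(\mathcal KZ(U))_j\big]+C_0\eta\,(\mathcal KZ(u))_j.\tag{7}$$

*Proof.* For divergence-free fields,

$$\operatorname{curl}(v\times B)=\operatorname{curl}v\times B-(\nabla B+\nabla B^{\mathsf T})v+\nabla(v\cdot B).$$

Hence

$$
\begin{aligned}
\partial_tv-\nu\Delta v+\operatorname{curl}(\operatorname{curl}v\times B)={}&(\mu-\nu)\Delta u+\mathbb P\operatorname{div}(B\otimes B-u\otimes u)\\
&+\operatorname{curl}\big((\nabla B+\nabla B^{\mathsf T})v\big).
\end{aligned}\tag{8}
$$

Apply $\Delta_j$ to (1) and (8), and use (3) on the left of (8). This gives three equations of the form in Lemma 5, with $b=0$ for $u$ and $B$, and $b=B^\flat$ for $v$. By Lemma 4, (2) and (5), every quadratic source has norm

$$\lesssim2^jL_j(U)K_j(U)\lesssim\theta_j^{-1}4^j\eta K_j(U).$$

Since $2^j\le8\cdot2^k$ for $k\ge j-3$, Lemma 5 yields

$$
\begin{aligned}
Z_j(u)+Z_j(B)&\lesssim D_j(U_0)+\eta(\mathcal KZ(U))_j,\\
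Z_j(v)&\lesssim D_j(U_0)+Z_j(u)+\eta(\mathcal KZ(U))_j.
\end{aligned}
$$

Substituting the first inequality into the second proves (6).

Estimate (7) is trivial for $j<0$. For $j\ge0$, put $A_j=\operatorname{curl}(-\Delta)^{-1}\Delta_jB$. Then $(\partial_t-\nu\Delta)A_j=\mathbb P\Delta_j(v\times B)$. When we add the equation for $\Delta_ju$, the Hall term cancels the Lorentz force:

$$(\partial_t-\mu\Delta)(\Delta_ju+A_j)=(\nu-\mu)\Delta A_j+\mathbb P\Delta_j\big(u\times B-\operatorname{div}(u\otimes u)\big).$$

By (5), $\|A_j\|\lesssim4^{-j}\|\Delta_jU\|$ and $K_j(B)\lesssim2^{-j}K_j(U)$. By Lemma 4 and (2), the norm of the right side, multiplied by $\theta_j4^{-j}$, is

$$\lesssim\|A_j\|+\eta2^{-j}\big(K_j(B)+K_j(u)\big)+\eta K_j(u)\lesssim4^{-j}K_j(U)+\eta K_j(u).$$

Apply Lemma 5 and subtract $A_j$ to obtain (7). ∎

Differences are measured in the weaker norm $|f|_\circ=\sup_j2^{j/2-|j|/4}\|\Delta_jf\|$. By Bernstein's inequality, it controls the norm of $L^2+L^6$.

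**Proposition 7.** There is $\eta_*\in(0,1]$ such that any two solutions with $U^i\in L^\infty(I;X)$ and $\sup_I[U^i(t)]_T\le\eta_*$, $i=1,2$, satisfy

$$\sup_I|V^1(t)-V^2(t)|_\circ\lesssim|V^1(0)-V^2(0)|_\circ.$$

*Proof.* By (1) and Lemma 4, each $\Delta_jV^i$ is Lipschitz in time with values in $L^2$. The difference $W=(z,w)=V^1-V^2$ solves

$$
\begin{aligned}
\partial_tz-\mu\Delta z&=\mathbb P\operatorname{div}(w\otimes B^1+B^2\otimes w-z\otimes u^1-u^2\otimes z),\\
\partial_tw-\nu\Delta w+\operatorname{curl}(\operatorname{curl}w\times B^1)&=\operatorname{curl}(z\times B^1+v^2\times w).
\end{aligned}
$$

By (2), $\theta_j2^{-j}Q_j(U^i,W)\lesssim\eta_*2^{-3j/2}L_j(W)$. Put $y_j=\sup_I\|\Delta_jW\|$. Lemma 4, (5) and Lemma 5 with $m=\infty$ give

$$y_j\lesssim\|\Delta_jW(0)\|+\eta_*\sum_k\min(1,2^{3(k-j)/2})\,y_k.$$

For $\omega_j=2^{j/2-|j|/4}$ we have $\min(1,2^{3(k-j)/2})\,\omega_j/\omega_k\le2^{-|j-k|/4}$. Also $\sup_j\omega_jy_j<\infty$. So the last term can be absorbed if $\eta_*$ is small. ∎

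## 3. Well-posedness

We use the following classical result [3, 4]. Divergence-free data in $H^\infty$ have a unique maximal solution in $C^1([0,T^*);H^\infty)$. It satisfies the energy equality, and its $H^3$ norm is unbounded if $T^*<\infty$.

### Existence

Fix $a\ge3$. Call a positive weight $(\omega_j)$ *admissible* if $2^{1/2}\le\omega_{j+1}/\omega_j\le2^a$. Let $\ell^q(\omega)$ have the norm $\|(\omega_jz_j)\|_{\ell^q}$. By Young's inequality, $\mathcal K$ has norm at most some $k_a$ on all these spaces, for $1\le q\le\infty$.

Choose $\eta_a\in(0,\eta_*]$ with $C_0\eta_ak_a\le1/2$, and set

$$\varepsilon_a=\frac{\eta_a}{4C_0},\qquad \mathcal G=C_0\sum_{n\ge0}(C_0\eta_a\mathcal K)^n.$$

The operator $\mathcal G$ is positive and has norm at most $2C_0$ on every admissible $\ell^q(\omega)$.

Consider a smooth solution with $\eta\le\eta_a$. Then $Z(U)\in\ell^\infty(2^{j/2})$, so we may iterate (6) and (7). This gives the termwise bounds

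$$Z(U)\le\mathcal GD(U_0),\qquad Z(u)\le\mathcal G\big[D(u_0)+\mathcal M\mathcal K\mathcal GD(U_0)\big],\tag{9}$$

where $(\mathcal Mz)_j=\min(1,4^{-j})z_j$. The weight $\theta_j2^{j/2}$ is admissible, so (9) implies

$$\eta\le2C_0[U_0]_T.\tag{10}$$

Suppose that $V_0\in H^\infty$ and $[U_0]_T\le\varepsilon_a$. Then (10) improves $\eta\le\eta_a$ to $\eta\le\eta_a/2$. By continuity, (9) and (10) hold on every $I\subset[0,T]\cap[0,T^*)$. The weight $2^{3j}$ in (9), together with the energy equality, bounds the $H^3$ norm. Thus the solution exists on $[0,T]$.

Now let $U_0\in X$ with $[U_0]_T\le\varepsilon_a$. The data $V_0^n=\sum_{|k|\le n}\Delta_kV_0$ belong to $H^\infty$. They satisfy $D_j(U_0^n)\le D_j(U_0)$ and $|V_0^n-V_0|_\circ\to0$. By Proposition 7, their solutions converge in $|\cdot|_\circ$, uniformly on $[0,T]$.

Products of components of $V^n$ therefore converge in $L^1+L^3$. The Hall term equals $-\operatorname{curl}\operatorname{div}(B\otimes B)$, so the limit solves (1). Each block $\Delta_jU^n$ converges in $L^2$ uniformly in time. Hence the limit has continuous blocks and satisfies (9) and (10).

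### Proof of Theorem 2

Take $a=3$, $\varepsilon=\varepsilon_3$ and $C=2C_0$. Existence and the stated bounds follow from (9) and (10). The first uniqueness statement is Proposition 7.

Let $q<\infty$. For every $J$,

$$[f]_\tau\le\sup_{j>J}2^{j/2}\|\Delta_jf\|+2^{J/2}\tau^{1/4}\|f\|_X.$$

Therefore

$$[f]_\tau\to0\ \text{ as }\tau\to0,\ \text{ uniformly on compact subsets of }\dot B^{1/2}_{2,q}.\tag{11}$$

This gives $[U_0]_T<\varepsilon$ for small $T$, which is an open condition on the data. The blocks of $U$ are continuous, and (9) bounds them by a fixed element of $\ell^q(2^{j/2})$. So $U\in C([0,T];\dot B^{1/2}_{2,q})$.

Given two solutions in this class on a compact interval, (11) provides $\tau>0$ with $[U^i(t)]_\tau\le\eta_*$ for all $t$. Proposition 7, applied on consecutive intervals of length $\tau$, proves uniqueness.

Finally, suppose that a sequence of data converges. By Proposition 7, each block of the solutions converges uniformly in time. The majorants in (9) converge in $\ell^q(2^{j/2})$, so their tails are uniformly small. This proves continuous dependence. ∎

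### Proof of Theorem 1(a)

We have $1/2\le r-1\le s\le r+1$, so $U_0\in H^{r-1}\subset\dot H^{1/2}$. Take $a=\max(3,s)$. By (11), choose a finite $T$ with $[U_0]_T<\varepsilon_a$.

The weights $2^{j(r-1)}$ and $2^{js}$ are admissible. Moreover, the condition $|s-r|\le1$ is exactly the inequality

$$2^{js}\min(1,4^{-j})\le2^{j(r-1)}\qquad(j\in\mathbb Z).$$

Thus (9) and (5) bound $2^{js}Z_j(u)$ and $2^{jr}Z_j(B)$ by $\ell^2$ sequences that depend continuously on $V_0\in\mathcal H^{s,r}$.

For $j\le0$, equation (1), Bernstein's inequality and the energy bound of the smooth approximations give

$$\sup_{t\le T}\|\Delta_jV(t)\|\le\|\Delta_jV_0\|+CT4^j\big(\|V_0\|+\|V_0\|^2\big).$$

These bounds control the high and low frequency tails in $C([0,T];\mathcal H^{s,r})\cap L^2(0,T;\mathcal H^{s+1,r+1})$. Membership in this space and continuous dependence now follow as in Theorem 2. In particular, the energy equality passes to the limit from smooth data. Uniqueness follows from Theorem 2 with $q=2$.

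Suppose that the solution belongs to $C([0,T_1];\mathcal H^{1/2,3/2})$. By (11) there is $\tau>0$ with $[U(t)]_\tau<\varepsilon_a$ for all $t\le T_1$. Restarting at $\tau,2\tau,\dots$ and using uniqueness shows that the solution belongs to $C([0,T_1];\mathcal H^{s,r})$. So the lifespans agree. If $\|U_0\|_X\le\varepsilon_3$, the construction for $(s,r)=(1/2,3/2)$ works for every $T$. ∎

## 4. Two lemmas on Leray–Hopf solutions

Write (1) as $\partial_tV=\mathcal DV+\mathcal N(V)$, where $\mathcal D=\operatorname{diag}(\mu\Delta,\nu\Delta)$. For a divergence-free test pair $\Xi=(\varphi,\psi)$, define symmetric bilinear forms in $V$ by

$$
\begin{aligned}
n_0(V,V;\Xi)&=\int(u\otimes u-B\otimes B):\nabla\varphi+(u\times B)\cdot\operatorname{curl}\psi,\\
n_1(V,V;\Xi)&=\int B\otimes B:\nabla\operatorname{curl}\psi.
\end{aligned}
$$

With $n=n_0+n_1$, we have $\langle\mathcal N(V),\Xi\rangle=n(V,V;\Xi)$ and

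$$|n(V,V';\Xi)|\lesssim\Lambda(\Xi)\|V\|\|V'\|,\qquad\Lambda(\Xi):=\|\nabla\Xi\|_\infty+\|\nabla^2\Xi\|_\infty.$$

For $n_0$, only $\|\nabla\Xi\|_\infty$ is needed.

The first lemma is the usual relative energy estimate.

**Lemma 8.** Let $V_a\in C^1([0,T];H^\infty)$ be divergence-free, with residual $R=\partial_tV_a-\mathcal DV_a-\mathcal N(V_a)$. Every Leray–Hopf solution with $V(0)=V_a(0)$ satisfies

$$\|V(t)-V_a(t)\|\le\exp\Big(C\int_0^t\Lambda(V_a)\Big)\int_0^t\|R\|.$$

*Proof.* Put $W=V-V_a$. Add the energy inequality for $V$ to the identity $\frac d{dt}\|V_a\|^2=2\langle V_a,\partial_tV_a\rangle$, integrated in time. Subtract twice the weak formulation tested with $V_a$. After dropping the dissipation of $W$, we obtain

$$\tfrac12\|W(t)\|^2\le-\int_0^t\big[n(V,V;V_a)+\langle\mathcal N(V_a),W\rangle+\langle R,W\rangle\big].$$

For smooth divergence-free $\Xi$ we have $n(\Xi,\Xi;\Xi)=0$. Polarization and density give $2n(V_a,W;V_a)+\langle\mathcal N(V_a),W\rangle=0$. So the integrand equals $n(W,W;V_a)+\langle R,W\rangle$, and Gronwall's lemma applies. ∎

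**Lemma 9.** Let $Y$ be a Banach space of divergence-free pairs, continuously embedded in $L^2$. Let $\|\cdot\|_*:L^2\to[0,\infty]$ be a weakly lower semicontinuous seminorm. Suppose that the following statement is false:

> **(H)** There are a nonempty open set $O\subset Y$ and an integer $M\ge1$ such that every datum in $O$ has a Leray–Hopf solution on $[0,1/M]$ with $\sup_t\|V(t)\|_*\le M$.

Then, for a dense $G_\delta$ set of data in $Y$, every Leray–Hopf solution on any $[0,T]$ satisfies $\sup_t\|V(t)\|_*=\infty$.

*Proof.* Let $F_M$ be the set of data having a solution as in (H). We claim that $F_M$ is closed.

Take data in $F_M$ converging in $Y$. Their solutions are bounded in $L^\infty L^2\cap L^2H^1$, with time derivatives bounded in $L^\infty H^{-4}$. By the Aubin–Lions and Arzelà–Ascoli theorems, a subsequence converges strongly in $L^2_tL^2_{\rm loc}$, and weakly in $L^2$ at every time. The limit solves (1). The data converge strongly in $L^2$, so lower semicontinuity preserves both the energy inequality and the bound by $M$. This proves the claim.

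If (H) is false, each $F_M$ is nowhere dense. Apply Baire's theorem. ∎

In Sections 5 and 6 we assume (H) and derive a contradiction. Schwartz pairs are dense in each space $Y$ used there. We fix a Schwartz pair $V_*=(u_*,B_*)\in O$ and $\delta>0$ such that $O$ contains the closed ball of radius $\delta$ about $V_*$. Constants may depend on these choices and on $M$.

## 5. Proof of Theorem 1(b)

Take $Y=\mathcal H^{s,r}$, and let $\|\cdot\|_*$ be its norm.

### 5.1. The case $r\ge3/2$ and $|s-r|>1$

Put $\ell=\max(s,r)$. Choose $\sigma>\min(s,r)$ and $\gamma\in(0,1)$ with

$$\sigma+1+\gamma<\ell.\tag{12}$$

Since $O$ is open, we may assume that the third component $B_{*,3}$ does not vanish identically. Choose a real $\chi\in C_c^\infty$ with $c_*:=\int B_{*,3}\chi^2\ne0$. For large $\lambda$, set

$$e=(\cos\lambda x_3,-\sin\lambda x_3,0),\qquad\Psi=\lambda^{-1}\operatorname{curl}(\chi e)=\chi e+\lambda^{-1}\nabla\chi\times e,\qquad\Theta=\lambda^{-1}\partial_3\Psi.$$

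Both $\Psi$ and $\Theta$ are divergence-free. They are $O(\lambda^k)$ in $H^k$ for every real $k$, and in $W^{k,\infty}$ for every integer $k\ge0$. Define

$$
\begin{aligned}
P&=(\Psi,0),\quad\Xi=(0,\Theta)&&\text{if }r>s+1,\\
P&=(0,\Psi),\quad\Xi=(\Theta,0)&&\text{if }s>r+1.
\end{aligned}
$$

Thus $P$ lies in the rougher component and $\Xi$ in the smoother one. We have $\partial_1\Psi,\partial_2\Psi=O(1)$ and $|\Theta|^2=\chi^2+O(\lambda^{-1})$. So in both cases

$$2n_0(V_*,P;\Xi)=\langle B_*\cdot\nabla\Psi\mp\Psi\cdot\nabla B_*,\Theta\rangle=c_*\lambda+O(1).\tag{13}$$

For large $\lambda$, the datum $V_*+\lambda^{-\sigma}P$ lies in $O$. Let $V$ be a solution given by (H), and let $\bar V$ be the local smooth solution with datum $V_*$.

The function $V_a=\bar V+\lambda^{-\sigma}P$ satisfies $\|R\|\lesssim\lambda^{2-\sigma}$ and $\Lambda(V_a)\lesssim\lambda^2$. For $t\le t_\lambda:=\lambda^{-2-\gamma}$, Lemma 8 gives

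$$V(t)-\bar V(t)=\lambda^{-\sigma}P+O_{L^2}(\lambda^{-\sigma-\gamma}).$$

Also $\bar V(t)=V_*+O_{L^2}(t_\lambda)$. Since $\sigma>0$, (13) yields, uniformly for $t\le t_\lambda$,

$$n_0(V,V;\Xi)-n_0(\bar V,\bar V;\Xi)=(c_*+o(1))\lambda^{1-\sigma}.\tag{14}$$

On the other hand, the bound in (H) gives

$$|\langle V-\bar V,\Xi\rangle|\lesssim\lambda^{-\ell},\qquad|\langle V-\bar V,\mathcal D\Xi\rangle|\lesssim\lambda^{2-\ell}.$$

It also gives

$$|n_1(V,V;\Xi)|+|n_1(\bar V,\bar V;\Xi)|\lesssim\lambda^{2-\ell+\gamma}.$$

Indeed, these terms vanish if $s>r+1$. If $r>s+1$, we use the product law $H^r\cdot H^r\subset H^{r-\gamma}$, valid for $r\ge3/2$.

Test the equation for $V-\bar V$ with $\Xi$ and integrate over $[0,t_\lambda]$. The initial term vanishes because $\langle P,\Xi\rangle=0$. By (14) and the last three bounds,

$$(c_*+o(1))\lambda^{-1-\sigma-\gamma}=O(\lambda^{-\ell}).$$

This contradicts (12).

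### 5.2. The case $0<r<3/2$

We first obtain norm growth for the Hall equation without dissipation.

**Lemma 10.** For all $r,\delta,M'>0$ there is a smooth, compactly supported, divergence-free solution of

$$\partial_th+\operatorname{curl}(\operatorname{curl}h\times h)=0\tag{15}$$

on some interval $[0,\tau]$, with $\|h(0)\|_{H^r}\le\delta$ and $\|h(\tau)\|_{\dot H^r}>M'$.

*Proof.* Write $x=(x',z)$, $\rho=|x'|$ and $x^\perp=(-x_2,x_1,0)$. A field $h=x^\perp\Pi(t,\rho,z)$ is divergence-free and satisfies $h\cdot\nabla h=-\Pi^2(x',0)$. So (15) becomes Burgers' equation

$$\partial_t\Pi=\partial_z(\Pi^2),$$

in which $\rho$ is only a parameter.

Choose $f\in C_c^\infty(\mathbb R)$ with $f'\le1/2$ and $f(z)=z/2$ on $[-1,1]$. Choose $0\ne g\in C_c^\infty(-1,1)$, and fix $\tau\in(0,1)$. Let $\Pi(t,z;\alpha,\beta)$ solve Burgers' equation with datum $\Pi_0=\alpha f+\beta g$. It is determined by

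$$\Pi\big(t,y-2t\Pi_0(y)\big)=\Pi_0(y).$$

For $t\le\tau$, $0\le\alpha\le1$ and small $|\beta|$, we have $1-2t\Pi_0'\ge(1-\tau)/2$. So $\Pi$ is smooth in all variables and has fixed compact support in $z$. Differentiating in $\beta$ gives

$$g_\tau(z):=\partial_\beta\Pi(\tau,z;1,0)=\frac1{1-\tau}\,g\Big(\frac z{1-\tau}\Big),\qquad\|g_\tau\|=(1-\tau)^{-1/2}\|g\|.$$

Choose $\chi,\chi_1\in C_c^\infty(0,\infty)$ with values in $[0,1]$, such that $\chi\not\equiv0$ and $\chi_1=1$ on $\operatorname{supp}\chi$. For large $m$, define

$$h_m=x^\perp\,\Pi\big(t,z;\chi_1(\rho),m^{-r}\chi(\rho)\cos m\rho\big),\qquad w_m(x')=x^\perp\chi(\rho)\cos m\rho.$$

Then $h_m$ is a smooth compactly supported solution of (15) on $[0,\tau]$. We have $\|w_m\|_{L^2(\mathbb R^2)}\ge c>0$ and $\|w_m\|_{H^k(\mathbb R^2)}\lesssim_km^k$ for every real $k$. For negative $k$, this follows by integration by parts in $\rho$ and interpolation. Consequently

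$$h_m(0)=x^\perp\chi_1f+m^{-r}w_mg$$

is bounded in $H^r$ independently of $m$ and $\tau$. Taylor's formula in $\beta$ gives

$$h_m(\tau)=x^\perp\Pi(\tau,z;\chi_1(\rho),0)+m^{-r}w_mg_\tau+O_{L^2}(C_\tau m^{-2r}).$$

Pair this identity with $m^rw_mg_\tau$, whose $H^{-r}(\mathbb R^3)$ norm is at most $C\|g_\tau\|$. The first term is smooth and independent of $m$, so its contribution tends to zero. So does that of the remainder. Hence

$$\liminf_{m\to\infty}\|h_m(\tau)\|_{H^r}\ge c\,(1-\tau)^{-1/2},$$

with $c$ independent of $\tau$.

Equation (15) conserves the $L^2$ norm. Therefore $\|h_m(\tau)\|_{\dot H^r}/\|h_m(0)\|_{H^r}$ is arbitrarily large if we take $\tau$ close to $1$ and then $m$ large. The symmetry $h\mapsto ch(ct,x)$ finishes the proof. ∎

Take $h$ from Lemma 10 with $M'=M+\|B_*\|_{H^r}$. For large $\lambda$, put

$$\Gamma=\lambda^{3/2-r},\qquad\Phi(t,x)=\Gamma h(\Gamma\lambda^2t,\lambda x),\qquad t_\lambda=\frac\tau{\Gamma\lambda^2},\qquad V_a=(u_*,B_*+\Phi).$$

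Since $\|\Phi(0)\|_{H^r}\le\|h(0)\|_{H^r}\le\delta$, we have $V_a(0)\in O$. Let $V=(u,B)$ be a solution given by (H).

The field $\Phi$ solves (15), and

$$\|\nabla^k\Phi\|\lesssim\Gamma\lambda^{k-3/2},\qquad\|\nabla^k\Phi\|_\infty\lesssim\Gamma\lambda^k.$$

The only term quadratic in $\Phi$ that remains in the residual is the Lorentz force, which contains one derivative. Thus, on $[0,t_\lambda]$,

$$\|R\|\lesssim\Gamma\lambda^{1/2}+\Gamma^2\lambda^{-1/2},\qquad\Lambda(V_a)\lesssim\Gamma\lambda^2.$$

Lemma 8 gives $\|(V-V_a)(t_\lambda)\|\lesssim\Gamma\lambda^{-3/2}(\Gamma^{-1}+\lambda^{-1})$. Since $\Gamma\to\infty$,

$$\Gamma^{-1}\big(B(t_\lambda)-B_*\big)(\cdot/\lambda)\to h(\tau)\quad\text{in }L^2.$$

The $\dot H^r$ norm of the left side equals $\|B(t_\lambda)-B_*\|_{\dot H^r}$, which is at most $M'$. Lower semicontinuity gives $\|h(\tau)\|_{\dot H^r}\le M'$, a contradiction. This proves Theorem 1(b). ∎

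## 6. Proof of Theorem 3

When $q>1$, a field with small critical norm can be close to a large constant on a small ball. Inside that ball, dispersive whistler waves evolve much faster than they dissipate. We show that (H) would force a uniform $L^p$ bound for these waves.

If $E=L^3$ or $E=BMO^{-1}$, set $(p,q)=(3,2)$ and use the embeddings $\dot B^0_{3,2}\subset L^3\subset BMO^{-1}$. Put $\bar p=p$ if $p<2$, and $\bar p=\infty$ if $p>2$. Take $Y=Y_E$ and

$$\|V\|_*=\|B\|_*=\sup_j2^{3j/\bar p}\|\Delta_jB\|_{L^{\bar p}}.$$

This seminorm is weakly lower semicontinuous on $L^2$ and invariant under dyadic dilations. Bernstein's inequality and the embedding $BMO^{-1}\subset\dot B^{-1}_{\infty,\infty}$ give $\|B\|_*\lesssim\|\operatorname{curl}B\|_E$. So it suffices to contradict (H).

Let $\mathcal A$ be the space of real divergence-free Schwartz fields with spectrum in $1\le|\xi|\le2$. The group

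$$S(\tau)=\exp(-\tau\,\partial_3\operatorname{curl})$$

is unitary on $L^2$ and preserves $\mathcal A$.

**Step 1: a large background with small norm.** Choose $g\in\mathcal A$ with $g(0)=e_3$. For example, take $\hat g=\zeta(|\xi|)(e_3-\xi_3\xi/|\xi|^2)$ with a suitable cutoff $\zeta$. Put

$$G_n(x)=\sum_{k=n}^{n^2}\frac{g(2^kx)}k,\qquad b_n=\sum_{k=n}^{n^2}\frac1k.$$

Then $G_n(0)=b_ne_3$ and $b_n\to\infty$. Each block $\Delta_j$ meets a bounded number of summands. Since $q>1$,

$$\|(0,G_n)\|_Y+\|G_n\|_*\lesssim\|(1/k)_{k\ge n}\|_{\ell^q}\to0.$$

For $\phi\in\mathcal A$ and dyadic $\lambda\ge1$, scaling gives

$$\|(0,\phi(\lambda\,\cdot))\|_Y\le C_1\|\phi\|_{L^p}+\lambda^{-3/2}\|\phi\|.$$

**Step 2: the limiting dynamics.** Fix $\tau>0$ and $\phi\in\mathcal A$ with $C_1\|\phi\|_{L^p}\le\delta/2$. On the interval $0\le t\le\tau/(b_n\lambda^2)$, set

$$\Phi(t,x)=\big(S(b_n\lambda^2t)\phi\big)(\lambda x),\qquad V_a=(u_*,B_*+G_n+\Phi).$$

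Then $\partial_t\Phi+G_n(0)\cdot\nabla\operatorname{curl}\Phi=0$. The fields $S(\tau')\phi$, $0\le\tau'\le\tau$, are bounded in the Schwartz class. So, uniformly in $n$,

$$\|\nabla^k\Phi\|\lesssim\lambda^{k-3/2},\qquad\|\nabla^k\Phi\|_\infty\lesssim\lambda^k,\qquad\big\||x|\nabla^2\Phi\big\|\lesssim\lambda^{-1/2}.$$

Expand the residual using $\operatorname{curl}(J\times B)=B\cdot\nabla J-J\cdot\nabla B$, where $J=\operatorname{curl}B$. The terms in which two derivatives fall on factors $\Phi$ are

$$-\nu\Delta\Phi+\big(B_*+\Phi+G_n-G_n(0)\big)\cdot\nabla\operatorname{curl}\Phi-\operatorname{curl}\Phi\cdot\nabla\Phi.$$

All other terms are bounded in $L^2$ by a constant $C_n$ independent of $\lambda$. Since $|G_n(x)-G_n(0)|\le\|\nabla G_n\|_\infty|x|$, we obtain

$$\|R\|\le C\lambda^{1/2}+C_n,\qquad\Lambda(V_a)\le C\lambda^2+C_n,$$

where $C$ is independent of $n$ and $\lambda$.

Choose dyadic $\lambda=\lambda_n\ge\max(n,C_n^2)$ and put $t_n=\tau/(b_n\lambda_n^2)$. For large $n$, the datum $V_a(0)$ lies in $O$. Let $V_n=(u_n,B_n)$ be a solution given by (H). Lemma 8 gives $\|(V_n-V_a)(t_n)\|\lesssim\lambda_n^{-3/2}/b_n$. Hence

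$$\big(B_n(t_n)-B_*-G_n\big)(\cdot/\lambda_n)\to S(\tau)\phi\quad\text{in }L^2.$$

Dilation invariance and lower semicontinuity give $\|S(\tau)\phi\|_*\le M+\|B_*\|_*$. This bound does not depend on $\tau$ or $\phi$. On $\mathcal A$, the seminorm $\|\cdot\|_*$ is equivalent to the $L^{\bar p}$ norm. By homogeneity,

$$\|S(\tau)\phi\|_{L^{\bar p}}\le C\|\phi\|_{L^p}\qquad\text{for all }\phi\in\mathcal A\text{ and all }\tau>0.\tag{16}$$

**Step 3: dispersion.** Choose $0\ne\psi\in\mathcal A$ with spectrum disjoint from $\{\xi_3=0\}$. On $\xi^\perp$, the symbol of $\operatorname{curl}$ has eigenvalues $\pm|\xi|$, with smooth eigenprojections. So $S(\tau)$ acts on the two eigenspaces by $e^{\mp i\tau\xi_3|\xi|}$. We have

$$\partial_{\xi_3}^2(\xi_3|\xi|)=\frac{\xi_3}{|\xi|}\Big(3-\frac{\xi_3^2}{|\xi|^2}\Big),$$

which does not vanish for $\xi_3\ne0$. Van der Corput's lemma in the variable $\xi_3$ gives $\|S(\tau)\psi\|_{L^\infty}\lesssim|\tau|^{-1/2}$. Interpolating with $L^2$,

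$$\|S(\tau)\psi\|_{L^m}\to0\quad\text{as }|\tau|\to\infty,\qquad2<m\le\infty.$$

If $p>2$, apply (16) to $\phi=S(-\tau)\psi$. This gives $\|\psi\|_{L^\infty}\le C\|S(-\tau)\psi\|_{L^p}\to0$.

If $p<2$, then (16) gives

$$\|\psi\|^2=\|S(\tau)\psi\|^2\le C\|\psi\|_{L^p}\|S(\tau)\psi\|_{L^{p'}}\to0.$$

Both conclusions contradict $\psi\ne0$. Thus (H) is false, and Lemma 9 proves Theorem 3. ∎

## References

1. H. Bae, K. Kang, J. Shin, *On the regularity of magneto-vorticity field and the global existence for the Hall magnetohydrodynamic equations*, arXiv:2409.15847.
2. J. L. Bona, J.-C. Saut, *Dispersive blow-up II. Schrödinger-type equations, optical and oceanic rogue waves*, Chin. Ann. Math. Ser. B 31 (2010).
3. D. Chae, P. Degond, J.-G. Liu, *Well-posedness for Hall-magnetohydrodynamics*, Ann. Inst. H. Poincaré Anal. Non Linéaire 31 (2014), 555–565.
4. D. Chae, J. Lee, *On the blow-up criterion and small data global existence for the Hall-magnetohydrodynamics*, J. Differential Equations 256 (2014).
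5. D. Chae, S. Weng, *Singularity formation for the incompressible Hall-MHD equations without resistivity*, Ann. Inst. H. Poincaré Anal. Non Linéaire 33 (2016).
6. M. Christ, J. Colliander, T. Tao, *Ill-posedness for nonlinear Schrödinger and wave equations*, arXiv:math/0311048.
7. M. Dai, *Local well-posedness of the Hall-MHD system in $H^s(\mathbb R^n)$ with $s>n/2$*, arXiv:1709.02347.
8. M. Dai, *Local well-posedness for the Hall-MHD system in optimal Sobolev spaces*, J. Differential Equations 289 (2021), 159–181.
9. R. Danchin, J. Tan, *On the well-posedness of the Hall-magnetohydrodynamics system in critical spaces*, Comm. Partial Differential Equations 46 (2021), 31–65; arXiv:1911.03246.
10. R. Danchin, J. Tan, *The global solvability of the Hall-magnetohydrodynamics system in critical Sobolev spaces*, arXiv:1912.09194.
11. L. C. F. Ferreira, R. P. da Silva, *On the well-posedness of the Hall-MHD system in a critical setting of Besov-Morrey type*, arXiv:2410.20465.
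12. M. Fujii, *Global well-posedness of the incompressible Hall-MHD system in critical spaces*, J. Evol. Equ. 24 (2024), Paper No. 3.
13. G. Furioli, P. G. Lemarié-Rieusset, E. Terraneo, *Unicité dans $L^3(\mathbb R^3)$ et d'autres espaces fonctionnels limites pour Navier–Stokes*, Rev. Mat. Iberoamericana 16 (2000).
14. L. Liu, J. Tan, *Global well-posedness for the Hall-magnetohydrodynamics system in larger critical Besov spaces*, J. Differential Equations 274 (2021), 382–413.
15. J. Tan, *New energy functionals for the incompressible Hall-MHD system*, Commun. Pure Appl. Anal. 21 (2022).
16. S. Zhang, *Well-posedness for the incompressible Hall-MHD system with initial magnetic field belonging to $H^{3/2}(\mathbb R^3)$*, arXiv:2108.09599.
17. H. Zhu, *Low regularity norm inflation of axisymmetric Hall magnetohydrodynamics in Sobolev space*, arXiv:2608.06730.
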